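\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}
\newcommand{\m}{\mathcal{M}}
\newcommand{\mo}{\mathcal{M}_0}
\newcommand{\mt}{\mathcal{M}_t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Round points in non homogeneous mean curvature flow]{A sharp condition for round points in non homogeneous mean curvature flow of convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed convex hypersurfaces of dimension $n\geq2$ contracting with speed $\phi(H)$, where $H$ is the mean curvature. For speeds of nearly linear growth, we prove that all strictly convex hypersurfaces shrink to round points if and only if $\int^\infty\phi(s)s^{-2}\,ds=\infty$. No pinching of the initial datum is assumed. Thus Huisken's theorem remains true for the speed $H/\log H$, and is false for $H/(\log H)^{1+\eps}$. The proof shows that a weighted pinching function improves by a definite amount each time the curvature doubles. When the integral converges, we find ellipsoids which shrink to a point with any prescribed cylinder as limit shape.
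\end{abstract}
\maketitle
\noindent {\bf MSC 2020 subject classification} 53E10, 35K55, 35B40 \bigskip

\section{Introduction}
Fix $n\geq2$ and let $F_0:\m\to\R^{n+1}$ be a smooth embedding of a closed connected $n$-manifold, whose image $\mo$ is strictly convex. We let $\mo$ evolve by
\begin{equation}\label{fl}
\left\{
\begin{array}{l}
\partial_t F(x,t)=-\phi(H(x,t))\,\nu(x,t) \medskip\\
F(x,0)=F_0(x),
\end{array}
\right.
\end{equation}
where:
\begin{itemize}
\item $H$ is the mean curvature of $\mt=F(\m,t)$ and $\nu$ is its outward unit normal;
\item $\phi:(0,\infty)\to(0,\infty)$ is smooth and satisfies \smallskip
\begin{itemize}
\item[$i)$] $\phi'(s)>0$ for all $s>0$; \smallskip
\item[$ii)$] $\phi(s)\to\infty$ and $s^2\phi'(s)/\phi(s)\to\infty$ as $s\to\infty$; \smallskip
\item[$iii)$] $s\phi''(s)\geq-2\phi'(s)$ for all $s>0$.
\end{itemize}
\end{itemize}
These hypotheses are taken from the work of Bertini and Sinestrari \cite{BS} on the volume preserving version of \eqref{fl}; their conditions at $s=0$ are not needed here. The solution shrinks to a point $q$ at a finite time $T$, see Proposition \ref{point}. Let $R(t)$ be the radius of the spherical solution which disappears at the same time $T$. We say that $\mo$ \emph{shrinks to a round point} if the support function of $(\mt-q)/R(t)$ tends to $1$ in $C^2(\Sn)$ as $t\to T$.

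Our main result determines which speeds of nearly linear growth have this effect on every initial datum.

\begin{theorem}\label{main}
For every $n\geq2$ there is $\delta=\delta(n)>0$ with the following property. Suppose that
\begin{equation}\label{nl}
\limsup_{s\to\infty}\left|\frac{s\phi''(s)}{\phi'(s)}\right|<\delta.
\end{equation}
Then every closed strictly convex hypersurface shrinks to a round point under \eqref{fl} if and only if
\begin{equation}\label{os}
\int_1^\infty\frac{\phi(s)}{s^2}\,ds=\infty.
\end{equation}
When \eqref{os} holds and $s^m\phi^{(m)}(s)/\phi(s)$ is bounded on $[1,\infty)$ for each $m$, the convergence to the sphere is smooth.
\end{theorem}

The necessity of \eqref{os} is part of a more precise statement, which also covers speeds of much slower growth.

\begin{theorem}\label{cyl}
Assume one of the following:
\begin{itemize}
\item[(a)] \eqref{nl} holds and the integral in \eqref{os} is finite;
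\item[(b)] $\limsup_{s\to\infty}s\phi'(s)/\phi(s)<1$.
\end{itemize}
Then for each $k=1,\dots,n-1$ there is an ellipsoid which shrinks to the origin under \eqref{fl}, and for which suitable dilations of the enclosed regions converge, locally in the Hausdorff distance, to the solid cylinder $\R^{n-k}\times B^{k+1}$. The ratio of the outer to the inner radius tends to infinity. In case {\rm (a)}, the smallest principal curvature is comparable to $\phi(H)$ along the sphere $\mt\cap(\{0\}\times\R^{k+1})$, uniformly in time.
\end{theorem}

\begin{cor}\label{conc}
Suppose that $s\phi''(s)/\phi'(s)$ has a nonpositive limit as $s\to\infty$. Then \eqref{os} is necessary and sufficient for all closed strictly convex hypersurfaces to shrink to round points.
\end{cor}

The corollary applies to every concave speed for which the limit exists. For instance, the speed
$$\phi(s)=s\,\big(\log(s+s_*)\big)^{p},\qquad p\in\R,\quad s_*\text{ large},$$
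produces only round points exactly when $p\geq-1$. The last admissible exponent $p=-1$ corresponds to the flow with speed asymptotic to $H/\log H$ introduced by Alessandroni and Sinestrari \cite{AlSi}. The speed $\log(1+H)$, one of the model cases of \cite{BS}, falls under Theorem \ref{cyl}(b).

For $\phi(s)=s$, the convergence to a round point is Huisken's theorem \cite{Hu}. It was extended to wide classes of speeds homogeneous of degree one, see \cite{An1,An2}. For other degrees, unrestricted results in every dimension are known for powers of the Gauss curvature \cite{AGN,BCD} and, very recently, for the elementary symmetric functions $\sigma_k$ \cite{LWZZ}. For powers $H^p$, Schulze proved contraction to a point when $p>0$ \cite{Sc1}, and roundness when $p>1$ under a pinching assumption \cite{Sc2}; the appendix to \cite{Sc2}, by Schn\"urer and Schulze, removes this assumption for surfaces when $p\leq5$. Initial pinching is also required in the general theorem of Andrews and McCoy \cite{AM}, and in the higher dimensional results of McCoy \cite{Mc} and Espin \cite{Es} for non homogeneous functions of the mean curvature.

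The volume preserving flows behave differently. By \cite{BS}, convex hypersurfaces converge to spheres for a very large class of functions $\phi$, see also \cite{AW} for other curvature functions, and it is stressed in \cite{BS} that no comparable statement was available for the unconstrained flow. The results above show that there the answer depends on the growth of $\phi$, and they locate the threshold exactly. To our knowledge, Theorem \ref{main} is the first result in all dimensions which gives round points for non homogeneous speeds $\phi(H)$ without a pinching assumption. It gives no information on speeds growing faster than $s^{1+\delta}$, and we have not tried to optimize $\delta(n)$.

A formal computation, which is not used in the proofs, explains \eqref{os}. On a long convex neck, the ratio $\eps$ between the smallest and the largest principal curvature should satisfy
$$\frac{d\eps}{d\log H}\approx\left(\frac{H\phi'}{\phi}-1\right)\eps+c\,\eps^2,\qquad\text{that is,}\qquad \frac{d}{dH}\left(\frac{\phi}{\eps H}\right)\approx-c\,\frac{\phi}{H^2}.$$
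The quadratic term is the one responsible for the slow rounding of necks in mean curvature flow, see \cite{ADS}. If the integral in \eqref{os} diverges, then $\eps$ cannot stay small. If it converges, a sufficiently long neck survives.

The difficulty is that the quadratic term is not visible in the reaction terms of the evolution equations. We recover it from the gradient terms in the equation for $\phi(H)\tr A^{-1}$, a function which has been used to classify self-similar solutions \cite{BCD,GLM}. As in \cite{Hu}, we turn the Simons identity into an inequality of Poincar\'e type and apply Stampacchia's iteration. Here, however, the inequality has to hold with constants independent of the pinching, and the iteration is carried out on one curvature scale at a time. This gives an additive gain proportional to $\phi(H)/H$ at each scale, with no need for noncollapsing or derivative estimates. The sum of these gains is the integral in \eqref{os}.

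Section \ref{prel} collects the evolution equations and proves the contraction to a point. Section \ref{pinch} contains the pinching estimate, from which the sufficiency of \eqref{os} is deduced in Section \ref{round}. In Section \ref{neck} we prove Theorem \ref{cyl} by a first order barrier, in the spirit of the comparison arguments for hypersurfaces of revolution in \cite{AAG}.

\section{Preliminaries}\label{prel}
\subsection*{Notation}
We write $\Omega_t$ for the convex body bounded by $\mt$, and $\nabla,\Delta,d\mu$ for the connection, Laplacian and measure of $\mt$. The second fundamental form $A=(h_{ij})$ has eigenvalues $\lambda_1\leq\dots\leq\lambda_n$, determinant $K$ and inverse $b$. Components are taken in an orthonormal frame which diagonalizes $A$ at the given point. By the Codazzi equations, $h_{ijk}=\nabla_kh_{ij}$ is totally symmetric. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$.

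We set
$$\ell(s)=\frac{\phi(s)}{s},\qquad \alpha(s)=\frac{s\phi'(s)}{\phi(s)},$$
so that $\phi'=\alpha\ell$ and
\begin{equation}\label{la}
s\ell'=(\alpha-1)\ell,\quad s^2\ell''=\Big(\alpha\frac{s\phi''}{\phi'}-2(\alpha-1)\Big)\ell,\quad s\alpha'=\alpha\Big(1-\alpha+\frac{s\phi''}{\phi'}\Big).
\end{equation}
Since $(s\phi')'/\phi'=1+s\phi''/\phi'$, l'H\^opital's rule shows that under \eqref{nl} there is $s_0$ such that
\begin{equation}\label{nl2}
\left|\frac{s\phi''}{\phi'}\right|\leq\delta,\qquad|\alpha-1|\leq\delta\qquad\text{for }s\geq s_0.
\end{equation}
The number $\delta\leq1/10$ will be decreased finitely many times, always in terms of $n$ alone.

The support function of $\mt$ is denoted by $u(\cdot,t):\Sn\to\R$. If $\bar g$ and $\bar\nabla$ are the metric and the connection of $\Sn$, then $r=\bar\nabla^2u+u\bar g$ is a Codazzi tensor with eigenvalues $1/\lambda_i$, and \eqref{fl} becomes $\partial_tu=-\phi(\tr r^{-1})$.

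\subsection*{Evolution equations}
By $i)$ the flow is parabolic, so it has a unique smooth strictly convex solution on a maximal interval $[0,T)$. The following equations are standard, see \cite[Sections 2 and 3]{BS} with $h\equiv0$. The argument of $\phi$ is always $H$ when it is omitted.

\begin{prop}\label{ev}
Along the flow \eqref{fl} we have $\partial_td\mu=-\phi H\,d\mu$ and
\begin{align*}
(\partial_t-\phi'\Delta)H&=\phi''|\nabla H|^2+\phi|A|^2,\\
(\partial_t-\phi'\Delta)\phi&=\phi'|A|^2\phi,\\
(\partial_t-\phi'\Delta)(F,\nu)&=\phi'|A|^2(F,\nu)-\phi-H\phi',\\
(\partial_t-\phi'\Delta)|F|^2&=2(H\phi'-\phi)(F,\nu)-2n\phi',\\
(\partial_t-\phi'\Delta)\tr b&=-2\phi'\sum_{i,j,k}\frac{h_{ijk}^2}{\lambda_i^2\lambda_j}-\phi''|b\nabla H|^2-\phi'|A|^2\tr b+n(H\phi'-\phi).
\end{align*}
\end{prop}

\subsection*{Contraction to a point}
The next statement follows the lines of \cite{Sc1,BS} and uses the method of Tso \cite{T}. It does not require \eqref{nl}.

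\begin{prop}\label{point}
The function $\min_{\mt}H$ is nondecreasing and $\max_{\mt}\tr b$ is nonincreasing. Moreover $T<\infty$, and $\mt$ converges to a point as $t\to T$.
\end{prop}
\begin{proof}
The first assertion is the maximum principle for $H$. By the Cauchy--Schwarz inequality, $\sum_jh_{ijj}^2/\lambda_j\geq(\nabla_iH)^2/H$. Hence $iii)$ makes the gradient terms in the equation for $\tr b$ nonpositive. Also $|A|^2\tr b\geq nH$, so $\max\tr b$ is nonincreasing. Comparison with an enclosing sphere gives $T<\infty$.

Suppose that the inner radius does not tend to zero. The bodies $\Omega_t$ are nested, so they all contain a ball $B_{2a}$, which we centre at the origin. At a spatial maximum of $V=\phi/((F,\nu)-a)$ we have
$$\partial_tV\leq\frac{V}{(F,\nu)-a}\Big(\phi+H\phi'-\frac an\phi'H^2\Big).$$
By $ii)$ this is negative when $V$ is large. Therefore $H$ stays in a compact subset of $(0,\infty)$. The regularity argument at the end of \cite[Section 3]{BS} then bounds all derivatives of the curvature, and the solution extends beyond $T$, a contradiction.

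By the bound on $\tr b$ and Blaschke's rolling theorem, each $\Omega_t$ is an intersection of balls of a fixed radius $R_0$. If such a ball contains two points at distance $d$, it contains the ball of radius $d^2/(8R_0)$ around their midpoint. So the diameter also tends to zero.
\end{proof}

\section{Improvement of the pinching}\label{pinch}
Throughout this section we assume \eqref{nl}.

\subsection*{Some inequalities on convex hypersurfaces}
We measure the distance from umbilicity by
$$Z=H\tr b-n^2=\sum_{i<j}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j},\qquad N=n|A|^2-H^2=\sum_{i<j}(\lambda_i-\lambda_j)^2,$$
and we write $\hat Z=\min\{Z,1\}$. Then
\begin{equation}\label{NZ}
c\hat ZH^2\leq N\leq C\hat ZH^2.
\end{equation}
The upper bound is clear. For the lower bound, either $N\geq H^2/(4n^2)$, or $\lambda_1\geq H/(2n)$ and then $Z\leq4n^2N/H^2$.

The derivatives of the curvature will be measured by
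$$\Gamma^2=\sum_{i,j,k}\frac{h_{ijk}^2}{\lambda_i^2}.$$
By the symmetry of $h_{ijk}$,
\begin{equation}\label{gH}
\frac{|\nabla H|}{H}\leq|b\nabla H|\leq\sqrt n\,\Gamma,\qquad|\nabla\log K|\leq\sqrt n\,\Gamma.
\end{equation}
It is essential that the constants in the next two lemmas do not depend on $\lambda_1/H$.

\begin{lem}\label{cod}
For every tangent vector $p$,
$$\Gamma^2\leq9n^3H\sum_{i,j,k}\frac{(h_{ijk}-p_kh_{ij})^2}{\lambda_i^2\lambda_j}.$$
\end{lem}
\begin{proof}
Put $T_{ijk}=h_{ijk}-p_kh_{ij}$ and $D^2=H\sum T_{ijk}^2/(\lambda_i^2\lambda_j)$ with $D\geq0$. Since $\lambda_j\leq H$, we have $|T_{ijk}|\leq\lambda_iD$ for all indices. Given $k$, choose $i\neq k$, which is possible because $n\geq2$. The Codazzi equations give $T_{iki}-T_{iik}=p_k\lambda_i$, hence $|p_k|\leq2D$. It follows that $|h_{ijk}|\leq3\lambda_iD$ for all $i,j,k$.
\end{proof}

\begin{lem}\label{poin}
For every Lipschitz function $w\geq0$ on a closed strictly convex hypersurface,
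$$\int Nw^2\,d\mu\leq n\int\Gamma^2w^2\,d\mu+C\int\hat Z^{1/2}\,\Gamma\,w|\nabla w|\,d\mu.$$
\end{lem}
\begin{proof}
Consider the vector field $Y=b\nabla H-\nabla\log K$. Its components are
$$Y_k=\sum_ih_{iik}\frac{\lambda_i-\lambda_k}{\lambda_i\lambda_k}.$$
We have $|h_{iik}|\leq\min\{\lambda_i,\lambda_k\}\Gamma$ and $|\lambda_i-\lambda_k|\leq\max\{\lambda_i,\lambda_k\}\hat Z^{1/2}$. Thus $|Y|\leq C\hat Z^{1/2}\Gamma$.

The Simons identity $\Delta h_{ij}=\nabla_i\nabla_jH+Hh_{ik}h_{kj}-|A|^2h_{ij}$ gives
$$b^{ij}(\nabla_i\nabla_jH-\Delta h_{ij})=N.$$
Using $\nabla_ib^{ij}=-b^{jk}\nabla_k\log K$ and \eqref{gH}, we obtain
$$\dv Y=N-\langle b\nabla H,\nabla\log K\rangle+\sum_{i,j,k}\frac{h_{ijk}^2}{\lambda_i\lambda_j}\geq N-n\Gamma^2.$$
Multiply by $w^2$ and integrate by parts.
\end{proof}

\subsection*{The weighted pinching function}
We shall estimate
$$W=\ell(H)Z=\phi\tr b-n^2\ell(H).$$
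Let $p=\nabla\log\phi$, and let $\cL f=\partial_tf-\phi'\Delta f-2\phi'\langle p,\nabla f\rangle$.

\begin{lem}\label{LW}
If $\delta$ is small enough, then wherever $H\geq s_0$
$$\cL W\leq\ell^2\big(-c\,\Gamma^2+C\delta\hat ZH^2\big).$$
\end{lem}
\begin{proof}
Since $\nabla_k\tr b=-\sum_ih_{iik}/\lambda_i^2$, we have
$$S:=\sum_{i,j,k}\frac{(h_{ijk}-p_kh_{ij})^2}{\lambda_i^2\lambda_j}=\sum_{i,j,k}\frac{h_{ijk}^2}{\lambda_i^2\lambda_j}+2\langle p,\nabla\tr b\rangle+|p|^2\tr b.$$
Proposition \ref{ev} and the product rule therefore yield
$$\cL(\phi\tr b)=-2\phi\phi'S-\phi\phi''|b\nabla H|^2+n(\alpha-1)\ell^2H^2.$$
Here $\phi\phi'S=\alpha\ell^2HS\geq c\ell^2\Gamma^2$ by Lemma \ref{cod}, while $|\phi\phi''|\leq2\delta\ell^2$ by \eqref{nl2}. Next,
$$\cL\ell=\ell'\phi|A|^2+\Big(\ell'\phi''-\phi'\ell''-2\ell'\frac{\phi'^2}{\phi}\Big)|\nabla H|^2.$$
By \eqref{la} and \eqref{nl2}, the first term equals $(\alpha-1)\ell^2|A|^2$, and the second is at most $C\delta\ell^2|\nabla H|^2/H^2$ in absolute value. Combining these facts with \eqref{gH}, we find
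$$\cL W\leq\ell^2\big(-c\Gamma^2+C\delta\Gamma^2-n(\alpha-1)N\big).$$
The conclusion follows from \eqref{NZ}.
\end{proof}

\subsection*{An estimate on a single curvature scale}
Let $(x_0,t_0)$ be a point, and put $H_0=H(x_0,t_0)$. We call the point \emph{admissible} if $H_0\geq2s_0$ and $t_0H_0\phi(H_0)\geq1$. To \emph{normalize} the flow at such a point means to replace $F$, $t$ and $\phi(s)$ by
$$H_0\big(F-F(x_0,t_0)\big),\qquad H_0\phi(H_0)(t-t_0),\qquad\phi(H_0s)/\phi(H_0).$$
The result is a solution of \eqref{fl} defined for $-1\leq t\leq0$, with $H(x_0,0)=1=\phi(1)$, and \eqref{nl2} holds for $s\geq1/2$. The function $Z$ is unchanged, while $\ell$ and $W$ are divided by $\ell(H_0)$. For the normalized flow we define
$$\psi=4(H-1)^2+|F|^2-t,\qquad\cU=\{\psi<1\}\subset\m\times(-1,0].$$
In $\cU$, both $\ell$ and $\phi'$ lie between $1/2$ and $2$, and $|\phi''|\leq1$. Proposition \ref{ev} and \eqref{gH} give
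\begin{equation}\label{psi}
|p|+|\nabla H|\leq C\Gamma,\qquad|\cL\psi|\leq C(1+\Gamma^2)\qquad\text{in }\cU.
\end{equation}
We write $\iint$ for integration with respect to $d\mu\,dt$, and $|E|=\iint_E1$. By convexity, the part of $\mt$ inside the unit ball has area at most that of $\Sn$. Hence $|\cU|\leq C$.

\begin{lem}\label{DG}
There is $\Lambda_0=\Lambda_0(n)$ with the following property. Let $\Psi$ be a smooth function on $\cU$ such that $\Psi\leq2-3\psi$ and
$$\cL\Psi\leq-\Lambda\Gamma^2+L\qquad\text{on }\{\Psi>0\},$$
for some constants $\Lambda\geq\Lambda_0$ and $L\geq1$. Let $w=\max\{\Psi,0\}$, extended by zero outside $\cU$. Then
\begin{gather}
\iint|\nabla w|^2+\Lambda\iint\Gamma^2w\leq CL,\label{en}\\
\sup w\leq\tfrac14+C(n,L)\,\big|\{w>\tfrac14\}\big|^{1/(2n+2)}.\label{sup}
\end{gather}
\end{lem}
\begin{proof}
The function $w$ is Lipschitz, is supported in $\{\psi\leq2/3\}$, and satisfies $0\leq w\leq2$. For $a\geq0$ set $w_a=(w-a)_+$ and $m(a)=|\{w>a\}|$. We multiply the differential inequality by $w_a$ and integrate by parts. Since $\partial_td\mu\leq0$, \eqref{psi} gives
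$$\frac12\frac{d}{dt}\int w_a^2\,d\mu\leq\int\Big(-\frac12|\nabla w_a|^2+C\Gamma w_a|\nabla w_a|-\Lambda\Gamma^2w_a+Lw_a\Big)d\mu.$$
As $w_a\leq2$, the second term on the right is at most $\frac14|\nabla w_a|^2+C\Gamma^2w_a$. Recall that $w_a=0$ at $t=-1$. For $\Lambda_0$ large we thus obtain
\begin{equation}\label{ena}
\sup_t\int w_a^2\,d\mu+\iint|\nabla w_a|^2+\Lambda\iint\Gamma^2w_a\leq CL\,m(a).
\end{equation}
The case $a=0$ is \eqref{en}.

The Michael--Simon inequality \cite{MS} states that $\|v\|_{L^{n/(n-1)}}\leq C\int(|\nabla v|+Hv)\,d\mu$ for Lipschitz $v\geq0$. We apply it to $v=w_a^2$, noting that $H\leq3/2$ on the support. Together with H\"older's inequality and \eqref{ena}, it gives
$$\iint w_a^{2+2/n}\leq C\Big(\sup_t\int w_a^2\,d\mu\Big)^{1/n}\iint\big(|\nabla w_a|^2+w_a^2\big)\leq C\big(L\,m(a)\big)^{1+1/n}.$$
Therefore $(a'-a)^{2+2/n}m(a')\leq C(n,L)\,m(a)^{1+1/n}$ whenever $a'>a\geq0$. By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, such an inequality implies $m(a+d)=0$ for $d^{2+2/n}=C'(n,L)\,m(a)^{1/n}$. Taking $a=1/4$ proves \eqref{sup}.
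\end{proof}

The next proposition is the central step. It says that $W$ was larger, by a definite amount, at some earlier point of comparable curvature.

\begin{prop}\label{gain}
There is $\sigma_0=\sigma_0(n)\in(0,1/2)$ such that the following holds if $\delta\leq\sigma_0$. Let $(x_0,t_0)$ be admissible, with $W_0=W(x_0,t_0)>0$. Then there is a point $(x,t)$ with $t\leq t_0$ and $H(x,t)\geq H_0/2$ at which
$$W(x,t)\geq W_0+\sigma_0\min\{W_0,\ell(H_0)\}.$$
\end{prop}
\begin{proof}
Normalize the flow at $(x_0,t_0)$ and put $\beta=\min\{W_0,1\}$. Suppose that $W\leq W_0+\sigma\beta$ on $\cU$, where $\delta\leq\sigma<1/2$. We show that this is impossible if $\sigma$ is small in terms of $n$. The function
$$\Psi=1+\frac{W-W_0}{\sigma\beta}-3\psi$$
satisfies $\Psi\leq2-3\psi$ and $\Psi(x_0,0)=1$. Where $\Psi>0$ we have $W_0/2\leq W\leq2W_0$, hence $\beta/4\leq\hat Z\leq4\beta$. On this set, Lemma \ref{LW} and \eqref{psi} give
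$$\cL\Psi\leq-\frac{c}{\sigma\beta}\Gamma^2+C\frac\delta\sigma+C(1+\Gamma^2)\leq-\frac{c}{2\sigma\beta}\Gamma^2+C$$
for small $\sigma$, because $\beta\leq1$. So Lemma \ref{DG} applies, with $\Lambda=c/(2\sigma\beta)$ and $L$ depending only on $n$. By \eqref{en},
$$\iint|\nabla w|^2\leq C,\qquad\iint\Gamma^2w^2\leq2\iint\Gamma^2w\leq C\sigma\beta.$$
We insert these bounds in Lemma \ref{poin}, integrated in time. By \eqref{NZ},
$$c\beta\iint w^2\leq\iint Nw^2\leq C\sigma\beta+C\sqrt\beta\,\sqrt{\sigma\beta}.$$
The factor $\beta$ cancels, and we get $|\{w>1/4\}|\leq16\iint w^2\leq C\sqrt\sigma$. For small $\sigma$, estimate \eqref{sup} now contradicts $w(x_0,0)=1$.
\end{proof}

\subsection*{Summing over the scales}
Set $\sigma=\sigma_0/3$, and assume from now on that $\delta\leq\sigma/2$.

\begin{theorem}\label{bar}
There are $s_1>0$ and a continuous nonincreasing function $B:(0,\infty)\to(0,\infty)$, both depending on the solution, such that
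$$sB'(s)=-\sigma\min\{B(s),\ell(s)\}\quad\text{for }s>s_1,\qquad W<B(H)\quad\text{on }\m\times[0,T).$$
\end{theorem}
\begin{proof}
Choose $s_1\geq2s_0$ so large that $H<s_1$ for $t\leq T/2$, and $s_1\phi(s_1)\geq2/T$. Every point with $H>s_1$ is then admissible. Let $B$ be equal on $(0,s_1]$ to a constant larger than $\phi(s_1)\max_{\mo}\tr b$, and continue it by solving the differential equation. The solution is positive, since $sB'\geq-\sigma B$. By Proposition \ref{point}, $W<B(H)$ wherever $H\leq s_1$, and in particular at $t=0$.

Suppose that $W=B(H)$ for the first time at $(x_0,t_0)$, so that $H_0>s_1$. On $[H_0/2,H_0]$ we have $\ell\leq2\ell(H_0)$ and $B\leq2B(H_0)$. At the point $(x,t)$ given by Proposition \ref{gain} we therefore have
$$W(x,t)\leq B(H_0/2)\leq B(H_0)+2\sigma\min\{B(H_0),\ell(H_0)\}.$$
Since $B(H_0)=W_0$ and $2\sigma<\sigma_0$, this contradicts that proposition.
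\end{proof}

\begin{cor}\label{decay}
There is a constant $C_0$, depending on the solution, with the following properties.
\begin{enumerate}
\item If \eqref{os} holds, then $Z\leq C_0H^{-\sigma/2}$ on $\m\times[0,T)$.
\item If \eqref{os} fails, then $\ell(s)\to0$ as $s\to\infty$, and $\phi(H)\leq C_0\lambda_1$ on $\m\times[0,T)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) If $B>\ell$ on $(s_1,\infty)$, then $B'=-\sigma\phi/s^2$ there, and \eqref{os} contradicts $B>0$. So $B/\ell\leq1$ at some $s_2>s_1$. As long as $B/\ell\leq1$, we have
$$s\,(\log(B/\ell))'=-\sigma-(\alpha-1)\leq-\sigma/2.$$
Hence $Z<B(H)/\ell(H)\leq(H/s_2)^{-\sigma/2}$ where $H\geq s_2$. Elsewhere, $Z\leq H\tr b$ is bounded by Proposition \ref{point}.

(2) For $s\geq s_0$ we have $\ell(s)\leq C\int_s^{2s}\phi(\tau)\tau^{-2}d\tau$, which tends to zero. Since $H$ is bounded away from zero, $\phi\tr b=W+n^2\ell(H)$ is bounded.
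\end{proof}

\section{Convergence to a round point}\label{round}
In this section we assume \eqref{nl} and \eqref{os}.

\subsection*{Convergence in measure}
Let $c(t)=(n+1)|\Sn|^{-1}\int_{\Sn}u(\omega,t)\,\omega\,d\omega$ be the Steiner point of $\Omega_t$. The next lemma is close to results of \cite{AM}.

\begin{lem}\label{meas}
As $t\to T$, the support function of $(\mt-c(t))/R(t)$ tends uniformly to $1$. Moreover $R(t)H/n$, regarded as a function on $\Sn$, tends to $1$ in measure.
\end{lem}
\begin{proof}
In this proof the constants depend on the solution. Write $r=\mathring r+\bar r\bar g$ with $\mathring r$ trace free, and let $\rho(t)$ be the mean value of $u$. It is also the mean value of $\bar r$, and it tends to zero. By Corollary \ref{decay}, $Z$ is bounded and $Z\leq C\bar r^{\,\sigma/2}$. Hence
$$\bar r^{\,n}\leq C\det r,\qquad|\mathring r|\leq C\bar r\sqrt Z\leq C\bar r^{\,1+\sigma/4}.$$
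The integral of $\det r$ is the area of $\mt$, which is at most $C\rho^n$. With $\kappa=n/(1+\sigma/4)>1$ we deduce $\|\mathring r\|_{L^\kappa}\leq C\rho^{1+\sigma/4}$.

The Codazzi equations give $\dv\mathring r=(n-1)\bar\nabla\bar r$. So for every smooth $f$ on $\Sn$,
$$(n-1)\int_{\Sn}(\bar r-\rho)\bar\Delta f=\int_{\Sn}\langle\mathring r,\bar\nabla^2f\rangle.$$
By duality and the Calder\'on--Zygmund inequality, $\|\bar r-\rho\|_{L^\kappa}\leq C\|\mathring r\|_{L^\kappa}$. Thus $\bar r/\rho\to1$ in $L^\kappa$. It follows that $Z\to0$ in measure, and that $n/(\rho H)=n^2\bar r/(\rho(n^2+Z))$ tends to $1$ in measure.

The support functions of $(\mt-c(t))/\rho(t)$ form a precompact family in $C^0(\Sn)$. Any limit $v$ as $t\to T$ is orthogonal to the linear functions and solves $\bar\Delta v+nv=n$ in the sense of distributions. Hence $v=1$. Finally, by comparison with spheres, $R(t)$ lies between the inner and the outer radius of $\Omega_t$. So $R/\rho\to1$, and the lemma follows.
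\end{proof}

\subsection*{Uniform convergence of the curvature}
We do not yet have a lower bound for $R(t)H$, so the rescaled flows may be degenerate parabolic. This causes no difficulty, because Lemma \ref{DG} only involves the region where $H$ is close to a chosen value.

\begin{prop}\label{unif}
As $t\to T$, we have $R(t)\lambda_i\to1$ uniformly, for $i=1,\dots,n$.
\end{prop}
\begin{proof}
By Corollary \ref{decay}, it suffices to prove that $RH/n\to1$ uniformly. Suppose not. By Lemma \ref{meas} and the connectedness of $\m$, there are $\eta\in(0,1/4)$ and points $(x_j,t_j)$, with $t_j\to T$, at which $|RH/n-1|=\eta$. The mean curvature at these points tends to infinity, so they are admissible for large $j$. We normalize the flow at $(x_j,t_j)$, and rescale $R$ accordingly.

Then $R(0)=n(1\pm\eta)$, and $|R'|=\phi(n/R)\leq2$ for $t\leq0$. We can therefore fix $\Lambda_1\geq3$, depending only on $n$ and $\eta$, such that
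\begin{equation}\label{far}
|RH/n-1|\geq\eta/2\qquad\text{on }\{\psi<2/\Lambda_1\}.
\end{equation}
Consider $\Psi=1+\Lambda_2W-\Lambda_1\psi$, where $\Lambda_2$ is a constant to be chosen. By Corollary \ref{decay}, $\sup_\cU Z\to0$ as $j\to\infty$. So for large $j$ we have $\Lambda_2W\leq1$ in $\cU$, and $\Psi\leq2-\Lambda_1\psi$. Lemma \ref{LW} and \eqref{psi} give
$$\cL\Psi\leq-c\Lambda_2\Gamma^2+C+C\Lambda_1(1+\Gamma^2).$$
If $\Lambda_2$ is a large multiple of $\Lambda_1$, then Lemma \ref{DG} applies with $L$ independent of $j$. Since $\Psi(x_j,0)\geq1$, estimate \eqref{sup} shows that $|\{\Psi>0\}|$ is bounded away from zero.

On the other hand, \eqref{far} holds on $\{\Psi>0\}$. By Lemma \ref{meas}, the measure of the Gauss image of the time slices of this set tends to zero as $j\to\infty$, uniformly for $-1\leq t\leq0$. Since $K\geq c$ in $\cU$ for large $j$, we obtain $|\{\Psi>0\}|\to0$, a contradiction.
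\end{proof}

We can now prove the sufficiency of \eqref{os}. By Proposition \ref{unif} and \eqref{nl2}, $\phi(H)/\phi(n/R)\to1$ uniformly. Therefore
$$c'(t)=-\frac{n+1}{|\Sn|}\int_{\Sn}\big(\phi(H)-\phi(n/R)\big)\,\omega\,d\omega=o(|R'(t)|).$$
Integrating from $t$ to $T$ gives $|c(t)-q|=o(R(t))$. By Lemma \ref{meas}, the support function $\tilde u$ of $(\mt-q)/R(t)$ tends uniformly to $1$. By Proposition \ref{unif}, $\bar\nabla^2\tilde u=r/R-\tilde u\bar g$ tends uniformly to $0$. So $\mo$ shrinks to a round point.

Suppose in addition that all the functions $s^m\phi^{(m)}/\phi$ are bounded on $[1,\infty)$. Normalize the flow at arbitrary points with $t_0\to T$. On a backward time interval of fixed length, the principal curvatures stay in a fixed compact subset of $(0,\infty)$, and all derivatives of the normalized speeds are uniformly bounded on the range of $H$. The regularity argument used in Proposition \ref{point} bounds all derivatives of $\tilde u$. By interpolation, the convergence is smooth.

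\section{Cylindrical singularities}\label{neck}
We now prove Theorem \ref{cyl}. In case (a) set $\phi_0=\phi$. In case (b) set $\phi_0(s)=s^{1-\epsilon}$, with $\epsilon\in(0,\delta)$ so small that $\alpha\leq1-\epsilon$ for large $s$. Define $\ell_0$ and $\alpha_0$ from $\phi_0$ as before. In both cases there is $s_0$ such that $\phi_0$ satisfies \eqref{nl2}, and
\begin{equation}\label{p0}
\alpha\leq\alpha_0\ \text{ on }[s_0,\infty),\qquad\int_1^\infty\frac{\phi_0(s)}{s^2}\,ds<\infty,\qquad\lim_{s\to\infty}\ell_0(s)=0.
\end{equation}
By \eqref{la}, we also have $|s\alpha_0'|\leq4\delta$ on $[s_0,\infty)$.

\subsection*{Symmetric solutions}
Fix $1\leq k\leq n-1$ and put $j=n-k-1$. We consider solutions invariant under $O(n-k)\times O(k+1)$, acting on $\R^{n-k}\times\R^{k+1}$. Let $z\in[0,1]$ be the squared length of the component of $\nu$ in $\R^{n-k}$. If $z=\sin^2\theta$, the support function is even in $\theta$ about $0$ and $\pi/2$. It is therefore a smooth function $u(z,t)$ up to $z=0$ and $z=1$. The principal radii of curvature are
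$$\xi=u-2zu_z,\qquad\zeta=u+2(1-z)u_z,\qquad\varrho=\xi-2(1-z)\xi_z=\zeta+2z\zeta_z,$$
with multiplicities $k$, $j$ and $1$. The function $\zeta$ is positive even if $j=0$, since $(\sqrt z\,\zeta)_z=\varrho/(2\sqrt z)$. We set
$$\eps=\frac\xi\zeta,\qquad X=\frac\xi\varrho,\qquad\text{so that}\qquad H=\frac{k+X+j\eps}{\xi}.$$
Direct differentiation and the equation $u_t=-\phi$ give
\begin{gather}
(1-z)\eps\frac{\xi_z}{\xi}+z\frac{\zeta_z}{\zeta}=-\frac{1-\eps}{2},\label{rel}\\
\xi_t=-\phi+2z\phi_z,\qquad\zeta_t=-\phi-2(1-z)\phi_z,\label{xt}
\end{gather}
where $\phi_z=\phi'(H)H_z$.

\subsection*{The barrier}
We shall prove that an inequality of the form $m(z)\zeta>f(\xi)$ is preserved. The factor $m$ accounts for the shape of the caps which close the neck. Define
$$m=\sqrt{1+16z},\qquad\mu=\frac{m_z}{m}=\frac{8}{1+16z},$$
$$D_0=1-2z(1-z)\mu=\frac{1+16z^2}{1+16z},\qquad X_0=\frac{z}{D_0}.$$

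\begin{lem}\label{cap}
There is $c_*\in(0,1/2]$ such that $\displaystyle 0<\frac{(X_0)_z}{k+X_0}\leq\mu-c_*$ on $[0,1]$.
\end{lem}
\begin{proof}
It is enough to take $k=1$. Then
$$\frac{(X_0)_z}{1+X_0}=\frac{1+32z-16z^2}{(1+16z^2)(1+z+32z^2)}>0.$$
Put $y=4z$. After clearing denominators, this fraction is less than $\mu$ exactly when
$$14+(12y^3-20y)+(32y^4-14y^2)>0.$$
For $y\geq0$ the two brackets are larger than $-10$ and $-2$ respectively. The claim follows by compactness.
\end{proof}

For a constant $C_2=C_2(n)$ to be fixed below, let
$$I(\xi)=1+C_2\int_{k/\xi}^\infty\frac{\phi_0(s)}{s^2}\,ds,\qquad f(\xi)=\frac{I(\xi)}{\phi_0(k/\xi)}.$$
From now on, $\ell_0$ and $\alpha_0$ are evaluated at $k/\xi$ when no argument is shown. Then
\begin{equation}\label{gam}
\gamma:=\frac{\xi f'}{f}=\alpha_0+C_2\frac{\ell_0}{I},\qquad\frac{\xi}{f}=k\frac{\ell_0}{I}.
\end{equation}
By \eqref{p0}, we can choose $\xi_0\leq k/s_0$ such that $I\leq2$ and $(C_2+5k)\ell_0\leq\delta$ for $\xi\leq\xi_0$. In this range, with $\dot\gamma=\xi\,d\gamma/d\xi$,
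\begin{equation}\label{gam2}
|\gamma-1|\leq2\delta,\qquad|\dot\gamma|\leq5\delta.
\end{equation}
The constants $C$ and $C_1$ in the next proof use only the bounds \eqref{gam2} and $\eps\leq\delta$, so they do not depend on $C_2$.

\begin{prop}\label{pres}
Let $\delta$ be small and $C_2$ large, in terms of $n$. If $\tr b\leq\xi_0$ and $m\zeta>f(\xi)$ at $t=0$, then $m\zeta>f(\xi)$ for all $t<T$.
\end{prop}
\begin{proof}
By Proposition \ref{point}, $\xi\leq\xi_0$ for all times. Set
$$G=\log\frac{m\zeta}{f(\xi)},\qquad g=G_z=\frac{\zeta_z}{\zeta}-\gamma\frac{\xi_z}{\xi}+\mu,$$
and
$$P=(1-z)\eps+\gamma z,\qquad E=\frac{1-\eps}{2}-z\mu,\qquad D=P+2(1-z)E=D_0+(\gamma-1)z.$$
From \eqref{xt} we get
\begin{equation}\label{Gt}
G_t=\frac\phi\xi\Big(\gamma-\eps-2\alpha(H)\frac{PH_z}{H}\Big).
\end{equation}
Solving \eqref{rel} together with the formula for $g$, we find
\begin{equation}\label{der}
-P\frac{\xi_z}{\xi}=E+zg,\qquad-P\frac{\zeta_z}{\zeta}=\gamma\frac{1-\eps}{2}+(1-z)\eps(\mu-g).
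\end{equation}
Consequently,
\begin{equation}\label{der2}
\begin{gathered}
X=\frac{P}{D+2z(1-z)g},\qquad\gamma_z=-\dot\gamma\,\frac{E+zg}{P},\\
\eps_z=\eps\Big((\gamma-1)\frac{E+zg}{P}+\mu-g\Big).
\end{gathered}
\end{equation}

Suppose that $G$ vanishes for the first time at some $z\in[0,1]$. All the following computations take place at this point. There $G_t\leq0$, and by \eqref{gam}
\begin{equation}\label{eps}
\eps=\frac{m\xi}{f}\leq5k\frac{\ell_0}{I}\leq\delta.
\end{equation}
Whether $z$ is an interior point or an endpoint, the minimality of $G$ gives
\begin{equation}\label{min}
zg\leq0\leq(1-z)g,\qquad z(1-z)g=0,\qquad\big(z(1-z)g\big)_z\geq0.
\end{equation}
We have $|P-z|+|D-D_0|\leq C\delta$ and $D_0\geq1/17$. So $X=P/D$ satisfies $|X-X_0|\leq C\delta$ and $X\leq C(z+\eps)$.

We first estimate $X_z$. By \eqref{der2} and \eqref{min},
\begin{align*}
D^2X_z&\leq P_zD-PD_z\\
&=\big(\gamma-\eps+(1-z)\eps_z\big)D-P\big((D_0)_z+\gamma-1\big)+2Ez(1-z)\gamma_z.
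\end{align*}
Since $(1-z)\eps\leq P$ and $\gamma z\leq P$, the same formulas, together with \eqref{gam2}, show that $(1-z)\eps_z\leq C\delta$ and $|z(1-z)\gamma_z|\leq C\delta$. Hence
$$X_z\leq\frac{D_0-z(D_0)_z}{D_0^2}+C\delta=(X_0)_z+C\delta.$$

Next we differentiate $H=(k+X)/\xi+j/\zeta$ and use \eqref{der} and \eqref{min}:
\begin{align*}
\xi PH_z&=PX_z-(k+X)P\frac{\xi_z}{\xi}-j\eps P\frac{\zeta_z}{\zeta}\\
&\leq P\big((X_0)_z+C\delta\big)+(k+X)E+C\eps.
\end{align*}
Divide by $\xi H=k+X+j\eps$, and apply Lemma \ref{cap} and the inequality $P\leq(1+2\delta)z+\eps$. For small $\delta$ we get
$$\frac{PH_z}{H}\leq P(\mu-c_*+C\delta)+\frac12-z\mu+C\eps\leq\frac{1-c_*z}{2}+C\eps.$$
The right hand side is positive. Moreover, by \eqref{p0},
$$0<\alpha(H)\leq\alpha_0(H)\leq\alpha_0+4\delta\log\Big(1+\frac{X+j\eps}{k}\Big)\leq\alpha_0+C\delta(z+\eps).$$
We multiply these two estimates. For small $\delta$ the term $-c_*z$ absorbs the errors of order $\delta z$, and we obtain
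$$2\alpha(H)\frac{PH_z}{H}\leq\alpha_0+C_1\eps,\qquad C_1=C_1(n).$$
Now \eqref{Gt}, \eqref{gam} and \eqref{eps} give
$$G_t\geq\frac{\phi}{\xi}\,\frac{\ell_0}{I}\,\big(C_2-5k(C_1+1)\big).$$
This is positive if $C_2=5n(C_1+1)$, a contradiction.
\end{proof}

\subsection*{Convergence to a cylinder}
Let $\mo$ be the ellipsoid with support function $u^2=a^{3/2}z+a^2(1-z)$, where $a>0$ is small. Its radii of curvature are at most $a^{1/2}$, and
$$\zeta/\xi=a^{-1/2},\qquad\xi=a^2/u\geq a^{5/4}.$$
By \eqref{nl2}, $\ell_0(s)\geq\ell_0(s_0)(s/s_0)^{-\delta}$ for $s\geq s_0$. So by \eqref{gam}, $f(\xi)/\xi$ is at most a constant multiple of $a^{-5\delta/4}$, with a constant independent of $a$. Thus the hypotheses of Proposition \ref{pres} hold when $a$ is small. The solution keeps the symmetries of $\mo$, and it shrinks to the origin by Proposition \ref{point}.

For all times we then have $\eps<5k\ell_0(k/\xi)<1$. Hence $2u_z=\zeta-\xi>0$ and $\xi\leq u\leq u(1,t)$. Since $u(1,t)\to0$, it follows from \eqref{p0} that $\bar\eps(t):=\max_z\eps(z,t)\to0$ as $t\to T$. Using $u=(1-z)\xi+z\zeta$, we compute
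$$\frac{2u_z}{u}=\frac{1-\eps}{\eps+z(1-\eps)}\geq\frac{1-\bar\eps}{\bar\eps+z(1-\bar\eps)}.$$
Integration in $z$ gives $u(1,t)/u(0,t)\geq\bar\eps(t)^{-1/2}\to\infty$.

The body $\Omega_t/u(0,t)$ is contained in $\R^{n-k}\times B^{k+1}$. It contains $\{0\}\times B^{k+1}$, and also the ball of radius $u(1,t)/u(0,t)$ in $\R^{n-k}\times\{0\}$. By convexity, it converges locally to $\R^{n-k}\times B^{k+1}$, and the ratio of its outer to its inner radius diverges.

Finally, at $z=0$ we have $\varrho=\zeta$ and $m=1$. So in case (a),
$$\lambda_1=1/\zeta<1/f(\xi)\leq\phi(k/\xi)\leq\phi(H).$$
The reverse inequality, up to a constant, is Corollary \ref{decay}(2). This proves Theorem \ref{cyl}. Case (a) gives the necessity of \eqref{os}, so Theorem \ref{main} is proved as well.

To deduce Corollary \ref{conc}, note that Theorem \ref{main} applies when the limit of $s\phi''/\phi'$ is zero. When the limit is negative, l'H\^opital's rule gives $\lim\alpha<1$. Then the integral in \eqref{os} is finite and Theorem \ref{cyl}(b) applies.

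\end{document}
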